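\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[numbers]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DontPrintSemicolon
\SetKwInput{KwInput}{Input}

\newcommand{\Wallet}{\textsc{Wallet}\xspace}
\newcommand{\NMWallet}{\textsc{NM-Wallet}\xspace}
\newcommand{\vmax}{v_{\max}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Paying from a Wallet:\\ A Short Proof for Online Budget-Feasible Auctions}
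\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an employer with a hard budget and a submodular valuation, who meets $n$ agents in uniformly random order and makes each of them at most one take-it-or-leave-it offer. Charalampopoulos, Fotakis and Tolias (2026) gave a $1046$-competitive posted-price mechanism for monotone valuations and a $181000$-competitive one for non-monotone valuations.

We give a simpler proof of these theorems, which also lowers the ratios to $30$ and $76$. Our mechanism pays its budget into a wallet in $n$ equal installments. Each agent is offered a share of the wallet, equal to their marginal value divided by the largest marginal value seen so far. For monotone valuations, three short lemmas show that this deterministic rule collects at least $\OPT/8-\vmax$ in expectation, where $\vmax$ is the largest value of a single agent. The classical secretary algorithm makes up the additive loss. The proof needs no sampling phase for the wallet, no search over thresholds, no concentration inequality and no case analysis on the size of the market.
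\end{abstract}

\section{Introduction}

In a budget-feasible procurement auction, a model due to Singer~\cite{Singer10}, an employer buys services from a set $N$ of agents whose costs are private. The employer wants to hire a set $T$ of large value $v(T)$, and may pay at most $B$ in total.

We study the \emph{online posted-price} version of the problem. The agents arrive in random order, and each receives a single offer, which they accept if it covers their cost. Truthfulness is then automatic. The difficulty is one of information: the right level of prices depends on the offline optimum $\OPT$, and all that the employer learns about the costs is which offers were accepted.

Badanidiyuru, Kleinberg and Singer~\cite{BKS12} gave an $O(\log n)$-competitive posted-price mechanism for monotone submodular valuations, and asked whether a constant ratio is possible. Charalampopoulos, Fotakis, Patsilinakos and Tolias~\cite{CFPT25} answered this question through a multi-stage search for $\OPT$. The work closest to ours is that of Charalampopoulos, Fotakis and Tolias~\cite{CFT26}, whose \emph{Repeated Descent} framework gives the simplest proof that we know of. It achieves ratio $1046$ for monotone valuations and $181000$ for non-monotone ones. We reprove both results by a shorter route. The lower bound for XOS valuations in~\cite{CFT26} is a separate result, which we do not revisit.

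\subsection{Technical Overview and Contribution}

All of the mechanisms above use \emph{linear prices}: for a threshold $t$, an agent of marginal value $\Delta$ is offered $B\Delta/t$. Repeated Descent spends half of the input learning the largest singleton value $\vmax$. It then halves $t$ on a fixed schedule, and resets $t$ whenever it has gained enough value. Its analysis rests on a dichotomy, which we borrow: either much value is collected, or the prices are generous for much of the time. To show that valuable agents arrive while prices are generous, the authors of~\cite{CFT26} cut the input into rounds and apply Bernstein's inequality under negative association. This requires $\OPT\ge 8000\,\vmax$, so two more mechanisms are needed for medium and small markets.

Our routine, \Wallet, lets the unspent money set the price. At each step it adds $B/n$ to a wallet $W$ and offers
\[
p \;=\; W\cdot\frac{\Delta}{M},
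\]
where $M$ is the largest marginal value so far, including the current one. Since $p\le W$, the budget is never exceeded.

For the analysis, we call a step \emph{rich} if the ratio $W/M$ just before the arrival is at least $B/t$, where $t=\OPT/2$, and \emph{poor} otherwise. Two observations replace the machinery of~\cite{CFT26}. First, the wallet keeps filling unless we buy something, so a one-line potential bounds the number of poor steps by the value collected. This remains true while $M$ grows, so $\vmax$ need not be learned in advance. Second, whether a step is rich is settled before its agent is drawn, and an agent who has not yet arrived is next with probability at least $1/n$. So if poor steps are rare, \emph{each individual agent} is likely to arrive at a rich step. Linearity of expectation then takes the place of concentration, and one argument covers markets of every size.

\begin{theorem}\label{thm:main}
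For monotone submodular valuations and secretary arrivals, there is a $30$-competitive posted-price mechanism that is universally truthful and budget-feasible.
\end{theorem}

For non-monotone valuations, we feed two disjoint solutions from the same wallet. Only one of the three lemmas changes. As in~\cite{CFT26}, the employer may pay an agent and decline, on the spot, to use their service.

\begin{theorem}\label{thm:nm}
For non-negative, possibly non-monotone, submodular valuations and secretary arrivals, there is a $76$-competitive posted-price mechanism that is universally truthful and budget-feasible.
\end{theorem}

The only result that we use without proof is the $1/e$ guarantee for the classical secretary problem.

\subsection{Further Related Work}

\paragraph{Budget-feasible procurement.}
Offline, constant approximations for submodular valuations are obtained by sealed-bid mechanisms~\cite{Singer10,CGL11} and by clock auctions~\cite{BGGST22}; see~\cite{ABLMVZ26} for recent progress. Online, constant ratios were first obtained with agents reporting their costs~\cite{BKS12,AKS22}. Balkanski and Hartline~\cite{BH16} study posted prices when the cost distributions are known.

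\paragraph{Sources of the techniques.}
Several standard tools of this literature appear in our proof, and all are also used in~\cite{CFT26}. These are the analysis of rejected linear prices, the splitting of a benchmark's value into fixed marginal contributions, and randomization with a secretary algorithm; see in particular~\cite{BKS12}. Keeping two disjoint solutions for a non-monotone objective is an idea that we take from Amanatidis, Kleer and Sch\"afer~\cite{AKS22}. Our charging between the two solutions follows the TwinGreedy analysis of Han, Cao, Cui and Wu~\cite{HCCW20}.

\paragraph{Budget pacing.}
Releasing a budget at a constant rate and reacting to the unspent balance is a familiar principle, found in adaptive pacing for repeated auctions~\cite{BG19} and in virtual-queue methods~\cite{Neely10}. Our contribution is the particular price rule above and its analysis.

\section{Preliminaries}\label{sec:prelim}

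An instance consists of a set $N$ of $n$ agents with private costs $c(a)\ge 0$, a budget $B>0$, and a valuation $v:2^N\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. It is fixed before the arrival order $a_1,\dots,a_n$ is drawn uniformly at random. The mechanism knows $n$ and $B$, and can query $v$ on sets of agents that have arrived. For any function $f$ on agents other than $v$, we write $f(S):=\sum_{a\in S}f(a)$.

\paragraph{Posted-price mechanisms.}
When agent $a$ arrives, the mechanism either passes or offers a price $p$. The agent accepts if and only if $p\ge c(a)$, in which case they are hired and paid $p$. An agent has no influence on their own offer, so every such mechanism is individually rational and, if randomized, universally truthful. It is \emph{budget-feasible} if its payments always total at most $B$.

\paragraph{Valuations.}
Let $v(a\mid S):=v(S\cup\{a\})-v(S)$ and $\vmax:=\max_{a\in N}v(\{a\})$. Throughout, $v$ is \emph{submodular}: $v(a\mid S)\ge v(a\mid S')$ whenever $S\subseteq S'$ and $a\notin S'$. Adding the elements of $Q\setminus S$ to $S$ one at a time gives
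\begin{equation}\label{eq:submod}
v(Q\cup S)\;\le\; v(S)+\sum_{a\in Q\setminus S}v(a\mid S).
\end{equation}
The valuation is \emph{monotone} if $v(S)\le v(S')$ whenever $S\subseteq S'$.

\paragraph{Competitive ratio.}
Let $\OPT:=\max\{v(S):c(S)\le B\}$, and let $\ALG$ be the value obtained by the mechanism. The mechanism is \emph{$\alpha$-competitive} if $\E{\ALG}\ge\OPT/\alpha$ on every instance.

\paragraph{Affordable agents.}
We assume that $c(a)\le B$ for every agent. The same assumption is implicit in~\cite{CFT26}, where the agent picked by the secretary algorithm is taken to be hired, and we use it only for that purpose. It cannot be dropped: without it, no posted-price mechanism has a constant ratio (Appendix~\ref{app:afford}).

\section{Monotone Submodular Valuations}\label{sec:monotone}

In this section $v$ is monotone. We present \Wallet and prove the following bound, from which Theorem~\ref{thm:main} is derived in Section~\ref{sec:additive}.

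\begin{theorem}\label{thm:wallet}
\Wallet is budget-feasible, and the set $T$ that it hires satisfies
\[
\E{v(T)}+\vmax\;\ge\;\OPT/8 .
\]
\end{theorem}

\subsection{The Wallet Routine and Budget Feasibility}

\begin{algorithm}[ht]
\caption{\Wallet}
\KwInput{Number of agents $n$, budget $B$}
$T\gets\emptyset$, \ $W\gets0$, \ $M\gets0$\;
\For{$i=1,\dots,n$}{
  $W\gets W+B/n$ \tcp*{deposit}
  Agent $a_i$ arrives; \ $\Delta_i\gets v(a_i\mid T)$, \ $M\gets\max\{M,\Delta_i\}$\;
  \If{$\Delta_i>0$}{
    Offer $p\gets W\cdot\Delta_i/M$ to $a_i$\;
    \lIf{$a_i$ accepts}{$T\gets T\cup\{a_i\}$, \ $W\gets W-p$}
  }
}
\Return{$T$}\;
\end{algorithm}

Every offer lies between $0$ and the current balance $W$, and the deposits total $B$. Hence \Wallet is budget-feasible.

For the analysis, we choose the unit of money so that $B=1$. Let $W_i$ be the balance just after the $i$-th deposit, and let $M_i$ be the value of $M$ at the end of step $i$. By submodularity,
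\[
0=M_0\le M_1\le\dots\le M_n\le\vmax .
\]
From now on $T$ denotes the final solution, and $V:=\sum_{a_i\in T}\Delta_i=v(T)$.

\subsection{Counting Lemma}

Fix a threshold $t>0$. It is used only in the analysis.

\begin{definition}[Rich and poor steps]
Step $i$ is \emph{rich} if $tW_i\ge M_{i-1}$, and \emph{poor} otherwise. We let $K$ denote the number of poor steps.
\end{definition}

\begin{lemma}\label{lem:count}
For every arrival order, $K/n\le (V+\vmax)/t$.
\end{lemma}

\begin{proof}
Follow the potential $\Phi:=\min\{tW,M\}$, which starts at $0$ and never exceeds $\vmax$. Deposits and updates of $M$ do not decrease $\Phi$. In a poor step, $tW<M$ holds both before and after the deposit, so the deposit raises $\Phi$ by exactly $t/n$. Hiring $a_i$ multiplies $W$ by $1-\Delta_i/M\in[0,1]$, so it lowers $\Phi$ by at most $\Phi\cdot\Delta_i/M\le\Delta_i$. Summing all changes gives $Kt/n-V\le\vmax$.
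\end{proof}

\subsection{Arrivals at Rich Steps}

The next lemma is the only place in the analysis of \Wallet where the random order is used.

\begin{lemma}\label{lem:arrive}
Each agent $a$ arrives at a rich step with probability at least $1/2-\E{K}/n$.
\end{lemma}

\begin{proof}
The prefix $a_1,\dots,a_{i-1}$ determines whether step $i$ is rich. Given any prefix that does not contain $a$, we have $a_i=a$ with probability $1/(n-i+1)\ge1/n$. Therefore
\begin{align*}
\Prob{a_i=a\text{ and step $i$ is rich}}
&\;\ge\;\frac1n\,\Prob{a\notin\{a_1,\dots,a_{i-1}\}\text{ and step $i$ is rich}}\\
&\;\ge\;\frac1n\left(\frac{n-i+1}{n}-\Prob{\text{step $i$ is poor}}\right).
\end{align*}
Summing over $i$ gives the lower bound $\frac{n+1}{2n}-\E{K}/n$.
\end{proof}

\subsection{Value Recovery}

At a rich step, \Wallet offers at least the linear price $\Delta_i/t$, unless $M$ increases in that step. The losses caused by these increases telescope.

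\begin{lemma}\label{lem:value}
For every arrival order and every set $Q$ of agents that arrive at rich steps,
\[
v(Q)-t\,c(Q)\;\le\;V+\vmax .
\]
\end{lemma}

\begin{proof}
Let $a_i\in Q$ be an agent who is not hired. If $\Delta_i>0$, then $a_i$ rejected the price $W_i\Delta_i/M_i$. Using $tW_i\ge M_{i-1}$ and then $\Delta_i\le M_i$, we get
\[
t\,c(a_i)\;\ge\;\frac{M_{i-1}}{M_i}\,\Delta_i\;=\;\Delta_i-\frac{\Delta_i}{M_i}(M_i-M_{i-1})\;\ge\;\Delta_i-(M_i-M_{i-1}).
\]
So $\Delta_i\le t\,c(a_i)+(M_i-M_{i-1})$, and this also holds trivially if $\Delta_i\le0$. Summing,
\begin{equation}\label{eq:reject}
\sum_{a_i\in Q\text{ not hired}}\Delta_i\;\le\;t\,c(Q)+\vmax .
\end{equation}
By submodularity, $v(a_i\mid T)\le\Delta_i$ for every $a_i\notin T$. Monotonicity, \eqref{eq:submod} and \eqref{eq:reject} now give $v(Q)\le v(Q\cup T)\le V+t\,c(Q)+\vmax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wallet}]
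We may assume $\OPT>0$. Set $t:=\OPT/2$ and $X:=\E{V}+\vmax$. Fix an optimal solution $C^*=\{b_1,\dots,b_k\}$, and let $w(b_j):=v(b_j\mid\{b_1,\dots,b_{j-1}\})$. Then $w(C^*)=\OPT$, and submodularity gives $w(Q)\le v(Q)$ for all $Q\subseteq C^*$. Define
\[
g(a):=w(a)-t\,c(a)\qquad\text{and}\qquad C^+:=\{a\in C^*: g(a)>0\}.
\]
Neither depends on the arrival order, and $g(C^+)\ge g(C^*)\ge\OPT-t=t$.

Let $Q$ be the set of agents of $C^+$ that arrive at rich steps. By Lemma~\ref{lem:value}, $g(Q)\le V+\vmax$. By Lemmas~\ref{lem:count} and~\ref{lem:arrive}, each agent of $C^+$ belongs to $Q$ with probability at least $\rho:=\max\{0,\,1/2-X/t\}$. Taking expectations,
\begin{equation}\label{eq:final}
X\;\ge\;\E{g(Q)}\;\ge\;\rho\,g(C^+)\;\ge\;\rho\,t\;\ge\;t/2-X .
\end{equation}
Hence $X\ge t/4=\OPT/8$.
\end{proof}

\subsection{Removing the Additive Loss}\label{sec:additive}

It remains to collect the term $\vmax$, for which we use the classical secretary algorithm.

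\begin{theorem}[\cite{Dynkin63}; see also \cite{GM66}]\label{thm:dynkin}
Suppose that $n$ totally ordered items arrive in uniformly random order, with $n$ known. There is an online rule that only compares items seen so far, selects at most one item upon its arrival, and selects the best item with probability at least $1/e$.
\end{theorem}

Let \textsc{Dynkin} be the mechanism that applies this rule to the values $v(\{a\})$, with ties broken by agent labels, and offers $B$ to the selected agent. That agent accepts, so \textsc{Dynkin} is a budget-feasible posted-price mechanism with expected value at least $\vmax/e$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \Wallet with probability $8/30$ and \textsc{Dynkin} with probability $22/30$. Both are budget-feasible posted-price mechanisms, so the mixture is budget-feasible and universally truthful. Since $22/e>8$, Theorem~\ref{thm:wallet} gives
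\[
\E{\ALG}\;\ge\;\frac{8}{30}\,\E{V}+\frac{22}{30}\cdot\frac{\vmax}{e}\;\ge\;\frac{8}{30}\bigl(\E{V}+\vmax\bigr)\;\ge\;\frac{\OPT}{30}.\qedhere
\]
\end{proof}

\section{Extension to Non-Monotone Submodular Valuations}

We now drop monotonicity and adopt the commitment model of~\cite[Section~4]{CFT26}. Every agent who accepts is paid. The employer then decides, immediately and irrevocably, whether to keep or discard that agent, and obtains the value of the set of kept agents.

\subsection{Two Solutions, One Wallet}

The routine \NMWallet maintains two disjoint sets $S_1$ and $S_2$, initially empty, in place of $T$. It sets
\[
\Delta_i:=\max\{v(a_i\mid S_1),\,v(a_i\mid S_2)\},
\]
and handles $W$, $M$ and the offers exactly as \Wallet does. An agent who accepts joins the set attaining this maximum, with ties going to $S_1$. Before the first arrival, the routine draws $J\in\{1,2\}$ uniformly at random, and it keeps exactly the agents that join $S_J$. The offers do not depend on $J$.

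From now on $S_1,S_2$ denote the final sets, and $V:=\sum_{a_i\text{ hired}}\Delta_i=v(S_1)+v(S_2)$. The expected value of \NMWallet is $\E{V}/2$. Budget feasibility, Lemmas~\ref{lem:count} and~\ref{lem:arrive}, and inequality~\eqref{eq:reject} hold with the same proofs. Indeed, those proofs use only the rules for $W$, $M$ and $p$, the bound $\Delta_i\le\vmax$, and the fact that $a_1,\dots,a_i$ determine $\Delta_i$.

\subsection{Value Recovery}

The analogue of Lemma~\ref{lem:value} loses a factor of $2$.

\begin{lemma}\label{lem:value-nm}
For every arrival order and every set $Q$ of agents that arrive at rich steps,
\[
v(Q)/2-t\,c(Q)\;\le\;V+\vmax .
\]
\end{lemma}

\begin{proof}
By submodularity, $v(a_i\mid S_1)\le\Delta_i$ for every $a_i\notin S_1$. Each agent of $Q\setminus S_1$ is either in $S_2$ or not hired, and the $\Delta_i$ of the agents in $S_2$ are positive and sum to $v(S_2)$. So \eqref{eq:submod} and \eqref{eq:reject} give
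\[
v(Q\cup S_1)\;\le\;v(S_1)+v(S_2)+t\,c(Q)+\vmax\;=\;V+t\,c(Q)+\vmax .
\]
The same bound holds for $v(Q\cup S_2)$. The sets $Q\cup S_1$ and $Q\cup S_2$ intersect exactly in $Q$, so submodularity and non-negativity give $v(Q)\le v(Q\cup S_1)+v(Q\cup S_2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nm}]
Repeat the proof of Theorem~\ref{thm:wallet} with $t:=\OPT/4$ and $g(a):=w(a)/2-t\,c(a)$. Again $g(C^+)\ge\OPT/2-t=t$, and Lemma~\ref{lem:value-nm} gives $g(Q)\le V+\vmax$. So \eqref{eq:final} holds, and $\E{V}+\vmax\ge t/4=\OPT/16$.

Run \NMWallet with probability $32/76$ and \textsc{Dynkin} with probability $44/76$. As before, the mixture is budget-feasible and universally truthful. Since $44/e>16$,
\[
\E{\ALG}\;\ge\;\frac{32}{76}\cdot\frac{\E{V}}{2}+\frac{44}{76}\cdot\frac{\vmax}{e}\;\ge\;\frac{16}{76}\bigl(\E{V}+\vmax\bigr)\;\ge\;\frac{\OPT}{76}.\qedhere
\]
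\end{proof}

\section{Conclusion}

Offering each agent a share of a steadily replenished wallet is enough for constant-competitive procurement with posted prices. The proof consists of a potential argument, a probability estimate for a single agent, and the usual analysis of linear prices. For monotone valuations in large markets, where $\vmax=o(\OPT)$, Theorem~\ref{thm:wallet} shows that the deterministic routine alone is $(8+o(1))$-competitive. We have favored brevity over constants, and we leave open the best ratio that posted prices can achieve.

\appendix

\section{Why Agents Must Be Affordable}\label{app:afford}

The proofs above do not use this appendix. It shows that the assumption $c(a)\le B$ of Section~\ref{sec:prelim} is needed for any constant guarantee, including those of~\cite{CFT26}.

\begin{proposition}
If costs may exceed $B$, then every budget-feasible posted-price mechanism has competitive ratio $\Omega(\sqrt n)$, even for additive valuations.
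\end{proposition}

\begin{proof}
Let agent $j\in\{1,\dots,n\}$ have additive value $n^j$. In instance $I_k$, agents $1,\dots,k$ cost $B$ and all others cost $2B$. For $k\ge1$, we have $\OPT=n^k$ on $I_k$. A budget-feasible mechanism never offers more than $B$, since such an offer might be accepted.

Fix the arrival order and the mechanism's random choices. On $I_0$ every offer is rejected; let $\sigma$ be the sequence of agents who are offered exactly $B$ in that run. The run on $I_k$ is identical until the first agent $j\le k$ of $\sigma$ arrives. That agent accepts and exhausts the budget. Thus agent $k$ is hired on $I_k$ only if $k$ appears in $\sigma$ and is smaller than all its predecessors there. All such $k$ together form a decreasing subsequence of the arrival order.

A random order has a decreasing subsequence of length $\ell$ with probability at most $\binom{n}{\ell}/\ell!\le(e^2n/\ell^2)^\ell$, which is at most $1/n$ for $\ell=\lceil6\sqrt n\rceil$. So the longest one has expected length $O(\sqrt n)$. By averaging, there is a $k\ge1$ such that agent $k$ is hired on $I_k$ with probability $O(1/\sqrt n)$. Every other outcome on $I_k$ has value at most $\OPT/n$, so $\E{\ALG}=O(\OPT/\sqrt n)$.
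\end{proof}

\end{document}
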